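\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\rr{\mathbf r}
\def\End{{\rm End}}
\def\Fr{{\rm Fr}}
\def\val{{\rm val}}
\def\tp{{\rm top}}
\def\wtl{{\rm wt}_\ell}
\def\hd{\mathbin{\nabla}}

\begin{document}

\title[]{Monoidal Categorification of\\ Generalized Cluster Algebras by\\ Quantum Affine Algebras at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

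\maketitle
\centerline{\small{
\begin{minipage}{350pt}
{\bf Abstract:} We prove Fraser's conjecture, which extends a conjecture of Gleitz, on finite-dimensional representations of the restricted quantum loop algebra of $\mathfrak{sl}_k$ at a root of unity. For every $k$ and every root of unity other than $\pm1$, the Grothendieck ring of the category generated by the vector representations is an upper generalized cluster algebra, and all cluster monomials are classes of real simple modules. We treat one seed by lifting its modules to generic $q$ and specializing their R-matrices. The other seeds are reached by a mutation argument which allows exchange relations of arbitrary length.
\end{minipage}}}

\section*{Introduction}

Let $U_q$ be the quantum loop algebra of $\mathfrak{sl}_k$, let $\zeta$ be a complex number such that $\zeta^2$ has finite order $l\ge2$, and let $U_\zeta$ be the specialization at $q=\zeta$ of Lusztig's form of $U_q$. The vector representations with spectral parameters in $\zeta^{2\Z}$ generate a tensor category $\cC_\zeta$. Its Grothendieck ring is a polynomial ring in $(k-1)l$ variables \cite{cp,fm}. The class of any given simple module can be computed by Nakajima's algorithm \cite{nak}. Much less is known about which tensor products of simple modules are again simple.

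For generic $q$, Hernandez and Leclerc \cite{hl} conjectured that such tensor products are governed by a cluster algebra. In particular, cluster monomials should be classes of real modules, that is, simple modules with simple tensor square. This part of their conjecture is now a theorem \cite{qin,kkko2,kkop}. At a root of unity, Gleitz \cite{gl} found that one needs the generalized cluster algebras of Chekhov and Shapiro \cite{cs}, whose exchange relations may have more than two terms. She settled the cases $k=2$ and $(k,l)=(3,2)$, which have finitely many cluster variables, and made a conjecture for $k=3$. Fraser \cite{fra} extended it to all $k$. His conjecture says that $K_0(\cC_\zeta)$ is an upper generalized cluster algebra of rank $(k-1)(l-1)$ whose cluster monomials are classes of simple modules. One exchange relation has degree $k$, and its coefficients are the Frobenius pullbacks of the fundamental representations. The underlying seed is the one constructed on periodic band matrices, for $k<l$, by Gekhtman, Shapiro, and Vainshtein \cite{gsv}. As far as we know, the best result beyond Gleitz's is that of An, Li, Luo, and Zhang \cite{allz}, which concerns the ring isomorphism and the Kirillov--Reshetikhin modules for $k=3$.

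Our main result (Theorem \ref{t:main}) proves this conjecture for all $k,l\ge2$, with no restriction on the parity of the order of $\zeta$. It also shows that cluster variables correspond to prime modules and that every simple module has a positive Laurent expansion in every cluster. The seed is written out in \S\ref{ss:main}, and the proof uses no result of \cite{allz,fra,gsv,gl}.

Our starting point is an idea of Jakeli\'c and Moura \cite{jm}. They describe the blocks at a root of unity, where the generic theorems on tensor products fail, by lifting simple modules to generic $q$, relating the lifts there, and specializing lattices. We apply this procedure to R-matrices in place of composition factors. A lift is ambiguous up to spectral shifts by $q^{2l}$, and Proposition \ref{p:spec} says that two specialized modules commute if their lifts have simple tensor product after all such shifts. The variables of the initial seed lift to evaluation modules attached to $l$-cores, and for these the condition follows from \cite{lnt}.

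Two difficulties arise in passing to other seeds. First, the R-matrix invariants of \cite{kkop} do not carry over to $\cC_\zeta$. We recover them on a category of $\mathfrak{gl}_k$ type, where the arguments of Kang, Kashiwara, Kim, and Oh \cite{kkko1,kkko2} on heads of tensor products apply. Second, the mutation theorem of \cite{kkko2} relies on tensor products of length two, whereas ours may have length $k+1$. We show instead that the basis of simple modules is compatible with certain gradings attached to a seed, and that a mutated variable has the shortest possible support for these gradings. This forces it to be simple (Proposition \ref{p:mut}). The use of extreme terms of Laurent expansions is inspired by \cite{qin,kk} and by the freezing operators of \cite{fq}. The use of factoriality follows \cite{gls}.

Section \ref{s:prel} collects notation and the results that we quote. Section \ref{s:poly} introduces the category of $\mathfrak{gl}_k$ type and computes its Grothendieck ring. R-matrices and their specialization are studied in Section \ref{s:R}. In Section \ref{s:mut} we state the main theorem and prove the mutation step. Section \ref{s:init} treats the initial seed and finishes the proof.

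\section{Quantum Loop Algebras and Generalized Seeds}\label{s:prel}

\subsection{Notation}\label{ss:not}
Fix $k,l\ge2$ and $\zeta$ as above, and let $\A$ be the localization of $\C[q]$ at $q=\zeta$. The algebra $U_q$ has generators $E_i,F_i,K_i^{\pm1}$, $i\in\Z/k$, with
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The divided powers and the $K_i^{\pm1}$ generate an $\A$-form whose specialization is $U_\zeta$. The letter $\xi$ stands for $q$ or $\zeta$, and $\F=\C(\xi)$. Modules are finite-dimensional weight modules of type 1. We write $M_u$ for the twist of $M$ by $E_0\mapsto uE_0$, $F_0\mapsto u^{-1}F_0$.

Let $V$ be the vector representation, with basis $v_1,\dots,v_k$ and $E_iv_{i+1}=v_i$, $F_iv_i=v_{i+1}$ for $i\in\Z/k$. Set $V(a)=V_{\xi^{2a}}$, where $a\in\Z$ if $\xi=q$ and $a\in\Z/l$ if $\xi=\zeta$. A \emph{tensor space} is a tensor product of modules $V(a)$. The category $\cC_\xi$ consists of the modules whose composition factors occur in tensor spaces.

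We use the theory of $\ell$-weights and q-characters \cite{cp,fr,fm}; roots of unity of even order are included in \cite{fm}. Introduce independent variables $X_{j,a}$, $1\le j\le k$, and let $\wtl$ be the homomorphism sending $X_{j,a}$ to the $\ell$-weight of $v_j\in V(a)$. In the usual notation,
$$\wtl(X_{j,a})=Y_{j,2a+j-1}Y_{j-1,2a+j}^{-1},\qquad Y_{0,p}=Y_{k,p}=1.$$
On Laurent monomials, the kernel of $\wtl$ is freely generated by the elements
$$f_a=X_{1,a+k-1}X_{2,a+k-2}\cdots X_{k,a}.$$
The simple objects of $\cC_\xi$ are absolutely simple. They are classified by their highest $\ell$-weights, which are the monomials in the $Y_{j,2a+j-1}$. The generating series of the loop Cartan subalgebra, whose eigenvalues define the $\ell$-weights, are group-like modulo terms whose first tensor factor strictly lowers weights \cite{dam}.

Give $X_{j,a}$ degree $e_a$, where the $e_a$ form a basis of a free abelian group. For $\xi=\zeta$ put $\delta=\sum_ae_a$ and $\tau_j=\prod_aX_{j,a}$. For $a,b\in\Z$ define
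\begin{equation}\label{e:m}
m_{a,b}=\sum_{j_1<\dots<j_{b-a}}X_{j_1,b-1}X_{j_2,b-2}\cdots X_{j_{b-a},a}.
\end{equation}
Thus $m_{a,a}=1$, $m_{a,a+k}=f_a$, and $m_{a,b}=0$ unless $0\le b-a\le k$.

\subsection{Frobenius pullbacks and evaluation modules}
Let $\lambda$ be a partition with fewer than $k$ parts, $\lambda'$ its conjugate, and $s_\lambda$ the Schur polynomial. The following is contained in \cite[\S5]{fm} (see \cite{cp} for odd order).

\begin{thm}\label{t:frob}
The category $\cC_\zeta$ contains a simple module $\Fr(\lambda)$, a Frobenius pullback, with q-character $\wtl(s_\lambda(\tau_1,\dots,\tau_k))$. The module $V_c\otimes\Fr(\lambda)$ is simple for all $c\in\C^\times$.\hfill\qedsymbol
\end{thm}

For $c\in\Z$, let $V_q(\lambda,c)$ be the simple module whose highest $\ell$-weight is that of $\prod_jm_{c+j-\lambda_j',c+j}$. It is an evaluation module with ordinary character $s_\lambda$. Set
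$$J(\lambda,c)=\{c+\lambda_i-i+1:i\ge1\}.$$
In the next theorem, (a) is the Jacobi--Trudi formula of \cite{br} (see also \cite{lnt}), and (b) is a special case of the irreducibility criterion of \cite{lnt}. Part (c) holds because an $l$-core is alone in its block of the quantum Schur algebra \cite{jama}.

\begin{thm}\label{t:ev}\hfill
\begin{enumerate}
\item The q-character of $V_q(\lambda,c)$ is $\wtl\big(\det(m_{c+i-\lambda_i',c+j})_{1\le i,j\le\lambda_1}\big)$.
\item Let $J=J(\lambda,c)$ and $J'=J(\mu,c')$. If one of the sets $J\setminus J'$, $J'\setminus J$ lies entirely to the left of the other, or is empty, then $V_q(\lambda,c)\otimes V_q(\mu,c')$ is simple.
\item If $J(\lambda,c)$ is stable under subtraction of $l$, the simple module of highest weight $\lambda$ for the restricted quantum group of $\mathfrak{sl}_k$ at $\zeta$ has character $s_\lambda$.\hfill\qedsymbol
\end{enumerate}
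\end{thm}

\subsection{Generalized cluster algebras}
Let $\cZ=\Z[z_1,\dots,z_{k-1}]$ be a polynomial ring and $G$ a free abelian group. A \emph{seed} $\Sigma$ in a field containing $\cZ[G]$ consists of:
\begin{itemize}
\item cluster variables $x_1,\dots,x_n$, algebraically independent over $\cZ[G]$;
\item elements $y_j=g_j\prod_ix_i^{b_{ij}}$, with $g_j\in G$ and $(b_{ij})$ a skew-symmetric integer matrix;
\item irreducible monic polynomials $P_j\in\cZ[y]$ with constant term 1 and degrees $d_j$.
\end{itemize}
A \emph{monomial} of $\Sigma$ is an element $gx^c$ with $g\in G$ and $c\in\Z^n$. The \emph{cluster monomials} are the $x^c$ with $c\in\Z_{\ge0}^n$. Put $\cL(\Sigma)=\cZ[G][x_1^{\pm1},\dots,x_n^{\pm1}]$ and $[b]_+=\max(b,0)$. The mutated seed $\mu_j\Sigma$ is given by
\begin{gather}\label{e:mutx}
x_j'=x_j^{-1}P_j(y_j)\prod_ix_i^{d_j[-b_{ij}]_+},\qquad P_j'(y)=y^{d_j}P_j(y^{-1}),\\ \label{e:muty}
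y_j'=y_j^{-1},\qquad y_i'=y_i\,y_j^{d_j[b_{ji}]_+}P_j(y_j)^{-b_{ji}}\quad(i\ne j),
\end{gather}
with the other $x_i$ and $P_i$ unchanged. Mutating twice at $j$ returns $\Sigma$ with $x_j$ rescaled by an element of $G$. The \emph{upper cluster algebra} is the intersection of the rings $\cL(\Sigma')$ over all seeds $\Sigma'$ obtained from $\Sigma$ by sequences of mutations. Up to rescaling by $G$, these are the definitions of \cite{cs} in the notation of \cite{nks}.

\section{Polynomial Modules and Their Characters}\label{s:poly}

\subsection{The category $\cP_\xi$}
Let $\varphi(u)=(\xi u-\xi^{-1})/(u-1)$. Jimbo's intertwiner \cite{jim} $\check R(u):V_u\otimes V\to V\otimes V_u$ is given by
$$v_i\otimes v_i\mapsto\varphi(u)\,v_i\otimes v_i,\qquad v_i\otimes v_j\mapsto v_j\otimes v_i+(\varphi(u)-\xi^{{\rm sgn}(i-j)})\,v_i\otimes v_j\quad(i\ne j).$$
It satisfies the Yang--Baxter equation and $\check R(u^{-1})\check R(u)=\varphi(u)\varphi(u^{-1})$, and it is regular at $0$ and $\infty$. Put $\varphi_a(u)=\varphi(u\xi^{-2a})$. Comparing zeros and poles shows that $\prod_a\varphi_a^{c_a}$ is constant exactly when $c=0$ if $\xi=q$, and exactly when all the $c_a$ are equal if $\xi=\zeta$.

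The degree of $V(a_1)\otimes\cdots\otimes V(a_m)$ is $\sum_ie_{a_i}$. Let $T_\beta$ be the direct sum of all tensor spaces of degree $\beta$. Moving $V_u$ across the factors by means of $\check R$ gives an isomorphism
$$\rho(u):V_u\otimes T_\beta\to T_\beta\otimes V_u,\qquad v_j\otimes t\mapsto\sum_i\rho_{ij}(u)t\otimes v_i.$$
Let $\cS_\beta\subseteq\End(T_\beta)$ be the algebra generated by the image of $U_\xi$ and the coefficients of the polynomials $\rho_{ij}(u)\prod_a(u-\xi^{2a})^{\beta_a}$.

\begin{defn}
The category $\cP_\xi$ is the direct sum over $\beta$ of the categories of finite-dimensional $\cS_\beta$-modules. We refer to $\cS_\beta$-modules as \emph{objects} of degree $\beta$.
\end{defn}

Every object of degree $\beta$ is a subquotient of a sum of copies of the faithful module $T_\beta$. Thus it is a $U_\xi$-module $N$ with an isomorphism $\rho(u):V_u\otimes N\to N\otimes V_u$, and morphisms are the $U_\xi$-linear maps commuting with $\rho$. Since $T_\beta\otimes T_\gamma$ is a summand of $T_{\beta+\gamma}$, the category $\cP_\xi$ is monoidal.

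\subsection{Characters and specialization}
Index the basis of a tensor space by words $(j_1,\dots,j_m)$, ordered lexicographically. The loop Cartan subalgebra sends a word to a multiple of itself plus larger words, by \S\ref{ss:not}. So does $\kappa(u)=\rho_{kk}(u)$, because the first letter that it changes is replaced by $k$. The diagonal entry of $\kappa$ is $\prod_{j_i=k}\varphi_{a_i}$. Hence these operators are simultaneously triangular on every object, and each joint eigenvalue comes from a monomial $\prod_iX_{j_i,a_i}$.

In a fixed degree this monomial is unique. Indeed, the ratio of two such monomials is $\prod f_a^{c_a}$ with $\prod\varphi_a^{c_a}=1$ and degree zero, so $c=0$. We define the \emph{character} $\chi(N)$ of an object as the sum of these monomials with multiplicities. It is additive on exact sequences. It is also multiplicative, since $\kappa$, like the Cartan series, is group-like modulo terms lowering the weight of the first factor.

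Let $M=M'/M''$ be an object of $\cP_q$, where $M''\subseteq M'$ are subobjects of a sum of tensor spaces. Intersecting $M'$ and $M''$ with the $\A$-span of the words gives a lattice in $M$. Its reduction $\overline M$ at $q=\zeta$ is an object of $\cP_\zeta$. Intersecting a triangularizing flag with the lattice shows that $\chi(\overline M)$ is obtained from $\chi(M)$ by reducing the indices $a$ modulo $l$.

The quantum exterior power in $V(b-1)\otimes\cdots\otimes V(a)$ is the common kernel of the maps $\check R(q^2)$ on adjacent factors, so it is an object of $\cP_q$. It has a basis of antisymmetrizers whose smallest words are the increasing ones. Hence this object and its specialization have character $m_{a,b}$. Both are simple $U_\xi$-modules, being minuscule. In particular, $f_a$ is the character of a one-dimensional object, also denoted by $f_a$. The case $b-a=k-1$ gives the duals of the $V(a)$, so $\cC_\xi$ is closed under duals.

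\subsection{Simple objects}
The first part of the next proof is a version of Bowman's theorem on Borel subalgebras \cite{bow}.

\begin{lem}\label{l:dense}
Let $N$ be a $U_\xi$-module and let $A_N$ be the image of $U_\xi$ in $\End(N)$. The image of $U_\xi\otimes\F(u)$ in $\End(V_u\otimes N)$ is $\End(V)\otimes A_N\otimes\F(u)$. The analogous statement holds for $N\otimes V_u$.
\end{lem}

\begin{proof}
Let $B\subseteq A_N$ be generated by the weight projections and all $F_i^{(m)}$, $i\in\Z/k$. By \cite{beck}, $B$ contains the divided powers $(x^\pm_{i,r})^{(m)}$ of the Drinfeld generators for $r<0$. Moreover, the braid group element attached to translation by the $i$th simple root shifts $r$ by $\pm2$. This element acts on $N$ by an invertible operator \cite[Chapter 41]{lus}. So the sequence $r\mapsto(x^\pm_{i,r})^{(m)}\in\End(N)$ satisfies a linear recurrence whose extreme coefficients are nonzero. All its terms therefore lie in $B$, and $B=A_N$. The same holds with $E_i$ in place of $F_i$.

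Put $u=t^k$. After a diagonal change of basis, each $E_i$ acts on $V_u$ as $tE_i$ and each $F_i$ as $t^{-1}F_i$. As $t\to\infty$, the operators $t^{-1}E_i$ and $F_i^{(m)}$ on $V_u\otimes N$ tend to $E_i\otimes1$ and $1\otimes F_i^{(m)}$. The $E_i\otimes1$ generate $\End(V)\otimes1$. Together with the weight projections of $V\otimes N$, they also produce those of $N$. Thus the limits generate $\End(V)\otimes A_N$. This bounds the dimension of the image from below, and the image is clearly contained in $\End(V)\otimes A_N\otimes\F(u)$. For $N\otimes V_u$, use $tF_i$ and $E_i^{(m)}$ and let $t\to0$.
\end{proof}

\begin{prop}\label{p:simple}\hfill
\begin{enumerate}
\item Every simple object of $\cP_\xi$ is simple as a $U_\xi$-module.
\item If two simple objects $N,N'$ are isomorphic as $U_\xi$-modules, then $N\otimes f\cong N'\otimes f'$ for some tensor products $f,f'$ of objects $f_a$.
\item A simple object is determined by the monomial of highest weight in its character. In particular, $\chi$ is injective on $K_0(\cP_\xi)$.
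\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be a simple object, $N_0$ a simple $U_\xi$-submodule, and $N_1=N_0\otimes E$ the sum of all submodules isomorphic to $N_0$. By Lemma \ref{l:dense}, $V_u\otimes N_0$ and $N_0\otimes V_u$ are absolutely simple. They have the same highest $\ell$-weight. By the same lemma, $V_u\otimes N_1$ and $N_1\otimes V_u$ are the sums of all simple submodules with this highest $\ell$-weight in $V_u\otimes N$ and $N\otimes V_u$. So $\rho$ maps one to the other, and $N=N_1$.

By Schur's lemma $\rho=\rho_0(u)\otimes g(u)$, where $g(u)$ acts on $E$ and $\rho_0$ fixes the tensor product of the lowest weight vectors, up to the flip. Then $g(u)$ is the action of $\kappa(u)$ on the lowest weight space of $N$. Triangularity gives a line in $E$ which is stable under $g(u)$ for all $u$. It defines a subobject, so $\dim E=1$. This proves (a).

In (b), the lowest monomials of $N$ and $N'$ differ by a Laurent monomial in the $f_a$. After tensoring we may assume that they are equal. Then the degrees and the scalars $g(u)$ agree, so $N\cong N'$. Finally, if $N$ and $N'$ have the same highest monomial, then (b) applies and $f\cong f'$, which gives (c).
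\end{proof}

\subsection{The Grothendieck ring}
From now on, objects belong to $\cP_\zeta$ unless stated otherwise. Put
$$\cK=K_0(\cP_\zeta)/(f_0f_1\cdots f_{l-1}-1).$$
This ring has a basis $\cB$ formed by the classes of the simple objects, taken up to tensoring with $f_0\cdots f_{l-1}$. It is graded by $\Gamma=\Z^l/\Z\delta$, and the elements of $\cB$ are homogeneous. We identify $\cK$ with its image under $\chi$ in the ring of Laurent polynomials modulo $\tau_1\cdots\tau_k=1$.

Let $G\cong\Z^{l-1}$ be the group generated by the $f_a$ in $\cK$. By Proposition \ref{p:simple}, $G$ acts freely on $\cB$, and the orbits correspond to the simple objects of $\cC_\zeta$. Triangularity with respect to highest weights shows that $\cK$ is the polynomial ring over $\Z[G]$ in the $m_{a,b}$ with $0\le a<l$ and $0<b-a<k$. In particular, $\cK$ is factorial and its units are $\pm G$. Setting all $f_a=1$ gives $K_0(\cC_\zeta)$ and sends elements of $\cB$ to classes of simple modules.

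We write $s_\lambda$ for $s_\lambda(\tau_1,\dots,\tau_k)$ and $z_s$ for the $s$th elementary symmetric polynomial in the $\tau_j$. Thus $z_0=z_k=1$, and the $s_\lambda$ form a basis of $\cZ=\Z[z_1,\dots,z_{k-1}]$.

\begin{lem}\label{l:frob}
Each $s_\lambda$ belongs to $\cB$. It is the class of an object with underlying module $\Fr(\lambda)$ and degree in $\Z\delta$, on which $\rho(u)$ does not depend on $u$.
\end{lem}

\begin{proof}
Take a simple object with underlying module $\Fr(\lambda)$. After tensoring with objects $f_a$, its lowest monomial is a monomial in the $\tau_j$. Then its degree lies in $\Z\delta$, and $\rho(u)$ is constant on the tensor product of the lowest weight vectors. At a pole $c\in\C^\times$, the leading coefficient of $\rho$ would be a nonzero homomorphism from $V_c\otimes\Fr(\lambda)$ which kills this vector. This contradicts Theorem \ref{t:frob}. Since $\rho$ is also regular at $0$ and $\infty$, it is constant.

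By Theorem \ref{t:frob}, the character is obtained from $s_\lambda$ by multiplying each term by some $\prod f_a^{c_a}$. As $\kappa$ is constant, the $c_a$ are all equal in each term. So the class in $\cK$ is $s_\lambda$.
\end{proof}

\section{R-Matrices, Real Objects, and Specialization}\label{s:R}

\subsection{The invariant $\Lambda$}
Products of Jimbo's matrices define an isomorphism $R(u):(T_\beta)_u\otimes T_\gamma\to T_\gamma\otimes(T_\beta)_u$. Its composite with the analogous map in the opposite direction is the scalar
$$\omega_{\beta,\gamma}(u)=\prod_{a,b}\big(\varphi(u\xi^{2(a-b)})\,\varphi(u^{-1}\xi^{2(b-a)})\big)^{\beta_a\gamma_b}.$$
Move the factors of $T_\beta$ across $T_\gamma$ one at a time. This shows that $R(u)$, followed by the flip, has coefficients in $\End(T_\beta)\otimes\cS_\gamma$. The same argument for the inverse shows that they lie in $\cS_\beta\otimes\End(T_\gamma)$. Hence they lie in $\cS_\beta\otimes\cS_\gamma$.

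We obtain isomorphisms $R_{M,N}(u):M_u\otimes N\to N\otimes M_u$ for all objects $M,N$ of degrees $\beta,\gamma$. They are natural in both arguments and satisfy
\begin{gather}\label{e:unit}
R_{N,M}(u^{-1})R_{M,N}(u)=\omega_{\beta,\gamma}(u),\\ \label{e:hex}
R_{M,N\otimes N'}=(1\otimes R_{M,N'})(R_{M,N}\otimes1),\qquad R_{M\otimes M',N}=(R_{M,N}\otimes1)(1\otimes R_{M',N}).
\end{gather}
For $M,N\ne0$, let $\rr_{M,N}:M\otimes N\to N\otimes M$ be the leading coefficient of $R_{M,N}(u)$ at $u=1$. It is a nonzero morphism of objects, by the Yang--Baxter equation. Set
$$\Lambda(M,N)={\rm ord}_{u=1}\,\omega_{\beta,\gamma}-2\,{\rm ord}_{u=1}\,R_{M,N}.$$
By \eqref{e:unit}, $\Lambda(M,N)+\Lambda(N,M)\ge0$, with equality if and only if $\rr_{M,N}$ is invertible. In that case we say that $M$ and $N$ \emph{commute}. By naturality, a subquotient $S$ of $N$ satisfies $\Lambda(M,S)\le\Lambda(M,N)$, with equality if and only if $\rr_{M,N}$ induces a nonzero map on $M\otimes S$.

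These statements, and those of \S\ref{ss:heads}, have mirror versions in which the order of all arguments and tensor factors is reversed. The proofs are the same.

If $Z$ is an object as in Lemma \ref{l:frob}, or $Z=f_0\cdots f_{l-1}$, then $R_{M,Z}$ and $\omega$ are constant, so
\begin{equation}\label{e:transp}
\Lambda(M,Z)=\Lambda(Z,M)=0\qquad\text{for all }M.
\end{equation}
In particular, $\Lambda$ is well defined on $\cB\times\cB$. Note also that $f_a$ commutes with every simple object, since the tensor product is simple.

\subsection{Heads of tensor products}\label{ss:heads}
The arguments of this subsection are those of \cite{kkko1,kkko2}. We give them because $\cP_\zeta$ is not among the categories treated there.

\begin{lem}\label{l:rigid}
Let $N$ be a simple module and let $\iota:X\to N\otimes M'$ and $p:M\otimes N\to Y$ be nonzero module homomorphisms. Then $(p\otimes1)(1\otimes\iota):M\otimes X\to Y\otimes M'$ is nonzero, and it determines the module $N$ up to isomorphism.
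\end{lem}

\begin{proof}
By adjunction, this map corresponds to a composite $X\otimes M'^*\to N\to M^*\otimes Y$, with duals taken on the appropriate sides. The first arrow is surjective and the second is injective.
\end{proof}

The mirror version of the lemma shows that leading coefficients can be multiplied in \eqref{e:hex}. Hence
\begin{equation}\label{e:add}
\Lambda(M,N\otimes N')=\Lambda(M,N)+\Lambda(M,N')\qquad\text{for simple }M.
\end{equation}

Call a simple object $M$ \emph{real} if $\rr_{M,M}$ is a scalar. Then $\Lambda(M,M)=0$. By Schur's lemma and part (a) below, $M$ is real if and only if $M\otimes M$ is simple.

\begin{prop}\label{p:head}
Let $M$ be real and $N$ simple.
\begin{enumerate}
\item The kernel of $\rr_{M,N}$ is the unique maximal subobject of $M\otimes N$. We denote the quotient by $M\hd N$. In particular, $M\otimes N$ is simple if and only if $M$ and $N$ commute.
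\item The composition factors $S$ of this kernel satisfy $\Lambda(M,S)<\Lambda(M,N)$. If a simple object $M'$ commutes with $M$, then $\Lambda(M',M\hd N)=\Lambda(M',M)+\Lambda(M',N)$.
\item The map $N\mapsto M\hd N$ is injective on $\cB$.
\item If $M$ and $N$ do not commute, then $\Lambda(M\hd N,M)<\Lambda(N,M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\rr=\rr_{M,N}$. Up to a scalar, $\rr_{M,M\otimes N}=1\otimes\rr$. If $Y$ is a proper subobject of $M\otimes N$, naturality gives $M\otimes\rr(Y)\subseteq Y\otimes M$. Lemma \ref{l:rigid}, applied to $\rr(Y)\hookrightarrow N\otimes M$ and $M\otimes N\to(M\otimes N)/Y$, forces $\rr(Y)=0$. This proves (a). Since $1\otimes\rr$ vanishes on $M\otimes\ker\rr$, we also get the first claim of (b).

Factor $\rr=\iota p$ through $S=M\hd N$. The map
$$(p\otimes1)(1\otimes\rr_{M',N})(\rr_{M',M}\otimes1)$$
is nonzero, by Lemma \ref{l:rigid} and the invertibility of $\rr_{M',M}$. This gives the second claim of (b).

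For $M'=M$ we find that $\rr_{M,S}$ is proportional to $(p\otimes1)(1\otimes\iota)$. By Lemma \ref{l:rigid}, $S$ determines the underlying module of $N$, hence its $G$-orbit in $\cB$. Since $G$ acts freely and $N\mapsto M\hd N$ is $G$-equivariant, (c) follows.

In (d), the image $N\hd M$ of $\rr_{N,M}$ is a proper subobject of $M\otimes N$. By (a) and (b), it is not isomorphic to $S$. So $S$ is a composition factor of $\ker\rr_{N,M}$, and the mirror version of (b) applies.
\end{proof}

\begin{rem}
For $k=l=2$, the head and the socle of the module $V(0)\otimes V(1)$ are both trivial. Thus (b) cannot hold for any invariant of $U_\zeta$-modules. In $\cP_\zeta$ these two factors are the distinct objects $f_0$ and $f_1$.
\end{rem}

\subsection{Specialization of R-matrices}

\begin{prop}\label{p:spec}
Let $M,N$ be simple objects of $\cP_q$ such that $\overline M$ and $\overline N$ are simple. Suppose that the module $M_c\otimes N$ is simple for every $c\in q^{2l\Z}$. Then $\overline M$ and $\overline N$ commute. If $M=N$, then $\overline M$ is real.
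\end{prop}

\begin{proof}
Clear the denominators of Jimbo's matrices in $R_{M,N}(u)$ and $R_{N,M}(u^{-1})$. In bases of the lattices we get two matrices over $\A[u]$. By \eqref{e:unit}, their product is a unit of $\A$ times a product of factors $u-q^{2j}$. Divide each matrix by as many such factors as possible. The factors are monic, so the resulting matrices $Q(u),Q'(u)$ are still defined over $\A[u]$. We have
$$Q'(u)Q(u)=\eta\prod_j(u-q^{2j})^{n_j},\qquad\eta\in\A^\times,\quad n_j\ge0.$$
Let $c=q^{2j}$ with $l\mid j$. Then $Q(c)$ and $Q'(c)$ are nonzero homomorphisms between the simple module $M_c\otimes N$ and a module of the same dimension. They are therefore invertible, and $n_j=0$.

It follows that $Q'(u)Q(u)$ does not vanish at $q=\zeta$, $u=1$. The reduction $\overline Q(u)$ is a multiple of $R_{\overline M,\overline N}(u)$ by a rational function. So $\rr_{\overline M,\overline N}$ is proportional to the invertible map $\overline Q(1)$. If $M=N$, then $Q(1)$ is an endomorphism of the absolutely simple module $M\otimes M$. It is a scalar, and so is its reduction.
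\end{proof}

\section{Mutation of Monoidal Seeds}\label{s:mut}

\subsection{The main theorem}\label{ss:main}
Let $n=(k-1)(l-1)$, and let $a_1<a_2<\cdots$ be the positive integers not divisible by $l$. Consider the matrix $\Phi=(m_{-a_i,1-j})_{i,j\ge1}$ over $\cK$. Let $x_r$ be its leading principal minor of size $r$, and put $x_r=1$ for $r\le0$. For $n\le r\le n+l-2$ we have $a_{r+1}=r+k$, and expansion along the last row gives
\begin{equation}\label{e:tail}
x_{r+1}=f_{-r-k}\,x_r.
\end{equation}
The factors which occur here are $f_{-1},\dots,f_{1-l}$. Define
\begin{gather}\label{e:seed}
y_r=\frac{x_{r+l}\,x_{r-1}\,x_{r-l+1}}{x_{r-l}\,x_{r+1}\,x_{r+l-1}},\qquad P_r(y)=1+y\qquad(1\le r<n),\\ \notag
y_n=\frac{f_0\,x_{n-1}}{x_{n-l}},\qquad P_n(y)=1+z_1y+\dots+z_{k-1}y^{k-1}+y^k.
\end{gather}
By \eqref{e:tail}, each $y_r$ is an element of $G$ times a Laurent monomial in $x_1,\dots,x_n$. The variable $x_n$ survives only in $y_{n-1}$ and $y_{n-l}$, with exponents $-1$ and $1$. So the matrix of exponents is skew-symmetric. The polynomial $P_n$ is irreducible, being linear in $z_1$ with coprime coefficients. We denote these data by $\Sigma_0$, and their image under $f_a\mapsto1$ by $\overline\Sigma_0$. The image of $z_s$ is the class of $\Fr(1^s)$.

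\begin{thm}\label{t:main}
Let $k,l\ge2$.
\begin{enumerate}
\item $\overline\Sigma_0$ is a seed, with trivial group $G$, and its upper cluster algebra is $K_0(\cC_\zeta)$. Likewise, $\cK$ is the upper cluster algebra of $\Sigma_0$.
\item Every cluster monomial of every seed obtained from $\overline\Sigma_0$ by mutations is the class of a real simple module. This module stays simple after tensoring with any $\Fr(\lambda)$. The modules attached to cluster variables are prime, that is, they are not tensor products of two nontrivial modules of $\cC_\zeta$.
\item In each of these seeds, the coefficients of the Laurent expansion of any simple module of $\cC_\zeta$ are nonnegative integer combinations of the classes $[\Fr(\lambda)]$.
\end{enumerate}
\end{thm}

The proof is completed in \S\ref{ss:end}. It is an induction based on the following notion.

\begin{defn}
A seed $\Sigma$ in the fraction field of $\cK$ is \emph{monoidal} if:
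\begin{itemize}
\item[(M1)] the $x_i$ are the classes of pairwise commuting real objects $M_i$, and $\cK\subseteq\cL(\Sigma)$;
\item[(M2)] each $x_i$ is a prime element of $\cK$;
\item[(M3)] the $y_j$ form a basis of the group of monomials of $\Gamma$-degree zero;
\item[(M4)] each mutated variable $x_j'$ lies in $\cK$.
\end{itemize}
\end{defn}

\subsection{Gradings attached to a seed}
Let $\Sigma$ be any seed satisfying (M1), and write $\cL=\cL(\Sigma)$. For each $i$, define a $\Z$-grading $\deg_i$ on $\cL$ by
$$\deg_i\cZ=0,\qquad\deg_if_a=\Lambda(M_i,f_a),\qquad\deg_ix_j=\Lambda(M_i,M_j).$$
Let $\tp_i(h)$ be the homogeneous component of largest degree of $h\ne0$. The \emph{constituents} of $h\in\cK$ are the elements of $\cB$ with nonzero coefficient in $h$. We use the same letter for a simple object and its class.

\begin{lem}\label{l:grad}
Let $0\ne h\in\cK$.
\begin{enumerate}
\item The largest and smallest values of $\deg_i$ occurring in $h$ are $\max\Lambda(M_i,L)$ and $-\max\Lambda(L,M_i)$, where $L$ runs over the constituents of $h$. Hence the degrees occurring in any constituent lie between these two values. Also, $L\in\cB$ commutes with $M_i$ if and only if it is homogeneous for $\deg_i$.
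\item If $L\in\cB$, then $x_i^m\tp_i(L)\in\cB$ for large $m$. The subring $\cK[x_i^{-1}]$ of $\cL$ is graded for $\deg_i$.
\item If $h$ is homogeneous for every $\deg_i$, then each constituent of $h$ is the product of some $s_\lambda$ and a monomial. In particular, such a product lies in $\cB$ whenever it lies in $\cK$.
\item If (M2) holds, then every $h$ as in (c) belongs to $\cZ[G][x_1,\dots,x_n]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:transp}, \eqref{e:add}, and Proposition \ref{p:head}(a), the elements $L=s_\lambda gx^c$ with $g\in G$ and $c\in\Z^n_{\ge0}$ lie in $\cB$. They satisfy $\Lambda(M_i,L)=-\Lambda(L,M_i)=\deg_iL$. So (a) holds on $\cZ[G][x_1,\dots,x_n]$.

Let $\nu(h)=\max\Lambda(M_i,L)$. By (M1), the formula for the largest degree follows once we prove
$$\nu(x_jh)=\nu(h)+\Lambda(M_i,M_j).$$
The inequality $\le$ comes from \eqref{e:add}. For the converse, choose a constituent $L$ of $h$ for which $(\Lambda(M_i,L),\Lambda(M_j,L))$ is lexicographically largest, and put $S=M_j\hd L$. Proposition \ref{p:head}(b) gives $\Lambda(M_i,S)=\nu(h)+\Lambda(M_i,M_j)$ and $\Lambda(M_j,S)=\Lambda(M_j,L)$. Suppose $S$ occurs in $M_j\otimes L'$ for a constituent $L'$ of $h$. Then both invariants of $L'$ are at least those of $L$, so they are equal to them. By Proposition \ref{p:head}(b) and (c), $S=M_j\hd L'$ and $L'=L$. Thus $S$ does not cancel in $x_jh$, as required. The smallest degree is handled by the mirror argument.

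For (b), part (a) and Proposition \ref{p:head}(b) give $\tp_i(M_i\hd L)=x_i\tp_i(L)$. By Proposition \ref{p:head}(d), passing from $L$ to $M_i\hd L$ lowers $\Lambda(M_i,L)+\Lambda(L,M_i)$ unless this number is zero. After finitely many steps we reach a homogeneous element of $\cB$, which is $x_i^m\tp_i(L)$. By (a), $\tp_i(h)$ is a linear combination of elements $\tp_i(L)$. So $\cK[x_i^{-1}]$ is stable under $\tp_i$, and therefore graded.

In (c), each constituent $L$ commutes with all the $M_i$ by (a). For large $c$, the element $x^cL$ then lies both in $\cB$ and in $\cZ[G][x_1,\dots,x_n]$. So it is one of the basis elements listed at the start of the proof.

For (d), suppose that a constituent $s_\lambda gx^c$ has $c_j<0$. The $x_i$ are pairwise nonassociate primes, so $L=s_\lambda/x_j$ lies in $\cK$. By (c) it lies in $\cB$. Apply \eqref{e:transp}, \eqref{e:add}, and its mirror version to $s_\lambda=x_jL$. They show that $M_j$ commutes with every simple object $N$, so that $M_j\otimes N$ is simple. Taking for $N$ an object whose underlying module is dual to $M_j$, we get $\dim M_j=1$. Then $x_j\in G$, a contradiction.
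\end{proof}

\subsection{The mutation step}

\begin{prop}\label{p:mut}
Let $\Sigma$ be a monoidal seed. Then every $\mu_j\Sigma$ is monoidal, and $\cK=\cL(\Sigma)\cap\bigcap_j\cL(\mu_j\Sigma)$.
\end{prop}

\begin{proof}
Let $\val_j$ be the valuation defined by the prime $x_j$ of $\cK$, and put
$$\cK_j=\cK[x_i^{-1}:i\ne j]=\{h\in\cL:\val_j(h)\ge0\}.$$
This ring is graded by $\Gamma$ and, by Lemma \ref{l:grad}(b), by every $\deg_i$ with $i\ne j$.

\smallskip\emph{Step 1: $\deg_iy_j=0$ if and only if $i\ne j$.}
Suppose $i\ne j$ and $\deg_iy_j\ne0$. The term of $x_j'$ coming from the constant term of $P_j$ is then a homogeneous component of $x_j'$, so it lies in $\cK_j$. But its valuation is $-1$. Next suppose $\deg_jy_j=0$. Then $x_j'$ is homogeneous for every $\deg_i$, contrary to Lemma \ref{l:grad}(d).

Combining this with (M3), we see that the joint homogeneous components of $\cL$ for $\Gamma$ and the $\deg_i$, $i\ne j$, are the spaces $w\cZ[y_j^{\pm1}]$ with $w$ a monomial. Within such a space, $\deg_j$ distinguishes the powers of $y_j$. The exponent of $x_j$ is constant there, since $b_{jj}=0$.

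\smallskip\emph{Step 2: the homogeneous elements of $\cK_j$.}
Let $e=\val_jP_j(y_j)$, so that $e\ge1$ by (M4). The polynomials $Q\in\cZ[y^{\pm1}]$ with $\val_jQ(y_j)>0$ form a prime ideal containing $P_j$. It meets $\cZ$ trivially by Lemma \ref{l:grad}(d), so it has height one and is generated by $P_j$. Hence, if $x_j$ has exponent $-m<0$ in the monomial $w$, then
\begin{equation}\label{e:div}
wQ(y_j)\in\cK_j\quad\Longleftrightarrow\quad P_j^{\lceil m/e\rceil}\text{ divides }Q.
\end{equation}

\emph{Step 3: if $h=wP_j(y_j)^{\lceil m/e\rceil}$ lies in $\cK$, then $h\in\cB$.}
Let $L$ be a constituent of $h$. By Lemma \ref{l:grad}(a) and Step 1, $L=wQ(y_j)$, where $Q$ is a polynomial of degree at most $d_j\lceil m/e\rceil$. By \eqref{e:div}, $L=zh$ for some $z\in\cZ$. Then $\tp_j(L)$ is $z$ times a monomial, and Lemma \ref{l:grad}(b) and (c) show that $z=s_\lambda$ for some $\lambda$. So the expansion of $h$ in $\cB$ reads $h=\sum c_\lambda s_\lambda h$. The $s_\lambda$ are linearly independent, so $h$ itself is the only constituent.

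\smallskip\emph{Step 4: $e=1$.}
Otherwise, choose $w$ with $m=2$ and with the other exponents so large that $h=wP_j(y_j)$ lies in $\cK$. By Step 3, both $h$ and $x_jh$ belong to $\cB$. So $h$ commutes with $M_j$. But $h$ is not homogeneous for $\deg_j$, contrary to Lemma \ref{l:grad}(a).

\smallskip\emph{Step 5: $\mu_j\Sigma$ is monoidal.}
By Steps 3 and 4, both $x_j'$ and $x_j'^2$ belong to $\cB$. Thus $x_j'$ is the class of a real object. By Step 1 and Lemma \ref{l:grad}(a), this object commutes with $M_i$ for $i\ne j$. Put $\cL_j=\cZ[G][x_i^{\pm1}:i\ne j]$. By \eqref{e:div},
\begin{equation}\label{e:Kj}
\cK_j=\bigoplus_{m\ge0}\cL_jx_j^m\ \oplus\ \bigoplus_{m>0}\cL_jx_j'^m.
\end{equation}
This ring is contained in $\cL(\mu_j\Sigma)$, which proves (M1).

By (M3), $y_j$ is not a proper power in the group of monomials. So $P_j(y_j)$ is prime in $\cL_j$, and \eqref{e:Kj} shows that $\cK_j/(x_j')\cong(\cL_j/(P_j(y_j)))[x_j]$ is a domain. To obtain (M2), it remains to see that $x_i$ does not divide $x_j'$ for $i\ne j$. The terms of $x_j'/x_i$ lie in distinct spaces $w\cZ[y_i^{\pm1}]$, and one of its two extreme terms is a monomial with $\val_i=-1$. Since $\cK_i$ is graded, $x_j'/x_i\notin\cK_i$.

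Sending $x_j'$ to $x_j'/P_j(y_j)$ and fixing the other generators identifies the groups of monomials of the two seeds. This map preserves $\Gamma$-degrees. It sends $y_j'$ to $y_j^{-1}$ and $y_i'$ to $y_iy_j^{d_j[b_{ji}]_+}$, which proves (M3).

Condition (M4) is clear in direction $j$. Let $i\ne j$. By \eqref{e:muty}, the ratio $y_i'/y_i$ equals $P_j(y_j)^{b_{ij}}$ if $b_{ij}\ge0$, and $P_j'(y_j^{-1})^{b_{ij}}$ if $b_{ij}<0$. Since $\val_i(y_j)=b_{ij}$, this ratio is congruent to 1 modulo $x_i$. Thus $P_i(y_i')\equiv P_i(y_i)\equiv0$ modulo $x_i$. So $x_i$ divides the numerator of the $i$th exchange relation of $\mu_j\Sigma$, and (M4) holds.

Finally, $\val_j(x_j')=0$ by Step 4, so $\val_j$ is nonnegative on $\cL(\mu_j\Sigma)$. An element of $\cL$ on which all the $\val_j$ are nonnegative lies in $\cK$. This gives the last assertion.
\end{proof}

\section{The Initial Seed}\label{s:init}

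In this section $x_r$ and $y_r$ are the elements defined in \S\ref{ss:main}. We prove that $\Sigma_0$ is a monoidal seed.

\subsection{Lifting to generic $q$}
For $r\ge1$, let $\lambda^r$ be the partition whose parts are the positive terms of $r,\ r-(l-1),\ r-2(l-1),\dots$. It has $\lceil r/(l-1)\rceil$ parts, which is fewer than $k$ when $r\le n$. Moreover,
\begin{equation}\label{e:maya}
J(\lambda^r,-r)=\Z_{<-a_r}\cup l\Z_{\le0}.
\end{equation}

\begin{prop}\label{p:comm}
The elements $x_1,\dots,x_n$ are the classes of pairwise commuting real objects $M_1,\dots,M_n$. The ordinary character of $M_r$ is the Schur polynomial of $\lambda^r$.
\end{prop}

\begin{proof}
In $\cP_q$, form the tensor product of the exterior powers attached to the columns of $V_q(\lambda^r,-r)$, and let $N_r$ be its composition factor of highest weight. Its underlying module is $V_q(\lambda^r,-r)$. The determinant in Theorem \ref{t:ev}(a) has rows $-a_r,\dots,-a_1$ and columns $1-r,\dots,0$, and it is homogeneous of the same degree as $N_r$. For $\xi=q$ the degrees of the $f_a$ are linearly independent, so a monomial is determined by its degree and its $\ell$-weight. Hence this determinant is $\chi(N_r)$, and $M_r=\overline{N_r}$ has class $x_r$. By \eqref{e:maya} and Theorem \ref{t:ev}(c), $M_r$ is simple.

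A spectral shift by $q^{2pl}$ translates \eqref{e:maya} by $pl$. All these translates have the form $J=\Z_{<b}\cup\{a\in l\Z:a\le c\}$. Let $J'$ be a second such set, with parameters $b',c'$, and assume $b\le b'$. If $c\le c'$, then $J\subseteq J'$. If $c>c'$, then $J'\setminus J\subseteq\Z_{<b'}$ and $J\setminus J'\subseteq\Z_{\ge b'}$. Theorem \ref{t:ev}(b) now shows that every pair $N_r,N_s$, including $r=s$, satisfies the hypothesis of Proposition \ref{p:spec}.
\end{proof}

\subsection{The Laurent property and primality}
Let $H=(m_{a,b})_{a,b\in\Z}$. To an upper triangular matrix $C$ with $C_{a+l,b+l}=C_{a,b}$ we attach the $l\times l$ matrix $C(t)=(\sum_pC_{a,b+pl}t^p)_{0\le a,b<l}$. This assignment is multiplicative. By \eqref{e:m}, $H=H_k\cdots H_1$, where $H_j$ is bidiagonal with diagonal entries 1 and $(a,a+1)$-entry $X_{j,a}$. Therefore
\begin{equation}\label{e:det}
\det H(t)=\prod_j\big(1+(-1)^{l-1}\tau_jt\big)=P_n\big((-1)^{l-1}t\big).
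\end{equation}

\begin{prop}\label{p:laurent}
$\Sigma_0$ is a seed satisfying (M1).
\end{prop}

\begin{proof}
Let $\cL$ be the ring generated by $\cZ[G]$ and $x_1^{\pm1},\dots,x_n^{\pm1}$. It is enough to show that every $m_{a,b}$ lies in $\cL$. Algebraic independence then follows, because $\cK$ has transcendence degree $n+(k-1)+(l-1)$.

Let $\widehat H$ be obtained from $H$ by replacing the rows indexed by $l\Z$ with the corresponding rows of the identity matrix. Put $\Psi=\widehat H^{-1}$ and $\psi_b=\Psi_{b,0}$, so that $\Psi_{b,pl}=\psi_{b-pl}$. Here $\psi_0=1$, and $\psi_b=0$ if $b$ is positive or a negative multiple of $l$. Jacobi's formula for the minors of an inverse matrix, applied on the interval $[1-r-s,0]$, gives
\begin{equation}\label{e:hankel}
x_r=\pm\det(\psi_{i-r-s+pl})_{1\le i\le s,\ 0\le p<s}\qquad\text{if }(s-1)(l-1)\le r\le s(l-1).
\end{equation}
Take $s=\lceil r/(l-1)\rceil$. The entry with $(i,p)=(1,0)$ is $\psi_{-a_r}$, and all other entries have larger index. By \eqref{e:hankel}, the cofactor of this entry is $\pm x_{r-l}$. Since $x_1,\dots,x_{n+l-1}$ are units of $\cL$ by \eqref{e:tail}, induction on $r$ shows that $\psi_b\in\cL$ for all $b\ge-kl$.

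Fix $a$ with $-l\le a\le-1$. The entries of row $a$ of $H$ satisfy
$$\sum_{i=1}^km_{a,a+i}\,\psi_{a+i-pl}=(H\Psi)_{a,pl}-\psi_{a-pl}\qquad(0\le p<k).$$
By \eqref{e:hankel} with $s=k$, this linear system has determinant $\pm x_{n-1-a}$, a unit of $\cL$. If $a\ne-l$, then $(H\Psi)_{a,pl}=0$, so row $a$ has entries in $\cL$. Thus $\widehat H$ has entries in $\cL$. The rows of $H\Psi$ not indexed by $l\Z$ are those of the identity matrix, whence
$$\sum_{p\ge0}(H\Psi)_{0,pl}\,t^p=\det H(t)/\det\widehat H(t).$$
The denominator has constant term 1, so by \eqref{e:det} this series has coefficients in $\cL$. The case $a=-l$ follows.
\end{proof}

\begin{lem}\label{l:prime}
$\Sigma_0$ satisfies (M2) and (M3).
\end{lem}

\begin{proof}
A factor of $x_r$ in $\cK$ is a unit of $\cL(\Sigma_0)$, hence a monomial up to sign. By Lemma \ref{l:grad}(c), this monomial lies in $\cB$. So a proper factorization of $x_r$ would give a module isomorphism $M_r\cong N\otimes N'$, where $N,N'$ are simple with nonzero highest weights $\mu,\mu'$ and $\mu+\mu'=\lambda^r$. Let $v,v'$ be highest weight vectors and let $\alpha_i$ denote the simple roots.

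In the basis of fundamental weights, the coordinates of $\lambda^r$ are less than $l$, and their support is an interval. So $F_iv\ne0$ for $i$ in the support of $\mu$, and similarly for $v'$. The weight $\lambda^r-\alpha_i$ has multiplicity at most one in $M_r$, so the supports of $\mu$ and $\mu'$ are disjoint. Choose adjacent nodes $i$ and $j$, one in each support, in that order. The vectors
$$F_jF_iv\otimes v',\qquad F_iv\otimes F_jv',\qquad v\otimes F_iF_jv'$$
are linearly independent of weight $\lambda^r-\alpha_i-\alpha_j$. This weight has multiplicity at most two in the Schur polynomial. The contradiction proves (M2).

By \eqref{e:tail}, the group of monomials has basis $x_1,\dots,x_{n+l-1}$, and $f_0=x_n/x_{n+l-1}$. Lift the $\Gamma$-degree to a homomorphism $\beta$ with values in $\Z^l$ by letting $\beta(x_r)$ be the sum of $e_{j-i-r}$ over the boxes $(i,j)$ of $\lambda^r$. Removing the first row of $\lambda^r$ gives
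$$\beta(x_r)-\beta(x_{r-l+1})=e_{-1}+\dots+e_{-r}\qquad(0\le r\le n+l-1).$$
It follows that $\beta(x_1),\dots,\beta(x_l)$ is a basis of $\Z^l$, that $\beta(y_r)=0$ for $r<n$, and that $\beta(y_n)=-\delta$. By \eqref{e:seed}, the elements $x_1,\dots,x_l,y_1,\dots,y_{n-1}$ form a basis of the group of monomials. Hence $y_1,\dots,y_n$ is a basis of $\beta^{-1}(\Z\delta)$, which is (M3).
\end{proof}

\subsection{The exchange relations}
Determinantal identities of the kind needed here appear in \cite{gsv,fra}. We give direct proofs for all $k$ and $l$.

\begin{prop}\label{p:exch}
$\Sigma_0$ satisfies (M4).
\end{prop}

\begin{proof}
Let $\tilde x_r$ be the minor of $\Phi$ with rows $1,\dots,r$ and columns $2,\dots,r+1$. Let $x_r^*$ and $\tilde x_r^*$ be obtained from $x_r$ and $\tilde x_r$ by replacing row $r$ with row $r+1$. We have $\Phi_{i+l-1,j+l}=\Phi_{i,j}$, and for $i<l$ the last nonzero entry of row $i$ is $\Phi_{i,i+1}=1$. Hence $\tilde x_r=x_{r-l+1}$ and $\tilde x^*_{r+l-1}=x_r^*$. The Desnanot--Jacobi identity, for the last two rows and the first and last columns of $x_{r+1}$ and of $x_{r+l}$, gives
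$$x_{r+1}x_{r-l}=x_r\tilde x_r^*-x_{r-l+1}x_r^*,\qquad x_{r+l}x_{r-1}=x_{r+l-1}x_r^*-x_rx^*_{r+l-1}.$$
Eliminating $x_r^*$, we find that $x_r$ divides $x_{r-l}x_{r+1}x_{r+l-1}+x_{r+l}x_{r-1}x_{r-l+1}$. By (M2), this proves $x_r'\in\cK$ for $r<n$.

For $r=n$, choose vectors $w_a\in\cK^k$, $a\in\Z$, such that $w_1,\dots,w_k$ is a basis and
\begin{equation}\label{e:rec}
\sum_a(-1)^aw_a\,m_{a,b}=0\qquad\text{for all }b.
\end{equation}
This is possible because the extreme coefficients of the recurrence are units. By periodicity, $w_{a+l}=Tw_a$ for some $T\in GL_k(\cK)$. The units $D_b=\det(w_{b-k+1},\dots,w_b)$ satisfy $D_b=f_{b-k}D_{b-1}$. In particular, $D_{b+l}=D_b$ and $D_{1-n}=f_0D_{-n}$.

We use the duality between the maximal minors of a matrix and those of its kernel. For a $k$-element subset $J\subseteq[1-r-k,0]$, it identifies $\det(w_a)_{a\in J}/D_{-r}$ with the minor of $H$ on the rows $[1-r-k,0]\setminus J$ and the columns $[1-r,0]$. Put
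$$\eta(w)=\det(w,w_{-(k-2)l},\dots,w_{-l},w_0)/D_{-n}.$$
Then
$$x_n=\eta(w_{-(k-1)l}),\qquad f_0x_{n-1}=\eta(w_{1-(k-1)l}),\qquad x_{n-l}=-\eta(w_{1-(k-2)l}).$$
For $k=2$, the last equality is just $D_1=D_{-n}$.

Now pass to the fraction field of $\cK/(x_n)$, where $x_{n-1}$ and $x_{n-l}$ are nonzero. Then $\eta\ne0$, so $\ker\eta$ is spanned by $w_{-(k-2)l},\dots,w_{-l},w_0$. It contains $w_{-(k-1)l}$, so it is stable under $T^{-1}$. Hence $\eta\circ T^{-1}$ is a multiple of $\eta$. Evaluating at $w_{1-(k-2)l}$ gives $\eta\circ T^{-1}=-y_n\eta$. The nonzero sequence $c_a=(-1)^a\eta(w_a)$ therefore satisfies $c_{a-l}=(-1)^{l-1}y_nc_a$. By \eqref{e:rec}, the row vector $(c_0,\dots,c_{l-1})$ is annihilated by $H((-1)^{l-1}y_n)$. Now \eqref{e:det} gives $P_n(y_n)=0$ in this field, that is, $x_n'\in\cK$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:end}
By Proposition \ref{p:laurent}, Lemma \ref{l:prime}, and Proposition \ref{p:exch}, the seed $\Sigma_0$ is monoidal. By Proposition \ref{p:mut}, so is every seed $\Sigma$ obtained from it by mutations, and $\cK$ is the upper cluster algebra. As seen in the proof of Lemma \ref{l:grad}, $s_\lambda gx^c\in\cB$ for every cluster monomial $x^c$ of $\Sigma$ and every $g\in G$. If $L\in\cB$ and $c$ is large, then $x^cL$ is a linear combination of such elements. Its coefficients are composition multiplicities, so they are nonnegative.

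Now set all $f_a=1$, and denote images by bars. The images of cluster variables are classes of simple modules, hence nonzero. So \eqref{e:mutx} and \eqref{e:muty} specialize, and $K_0(\cC_\zeta)\subseteq\cZ[\bar x_1^{\pm1},\dots,\bar x_n^{\pm1}]$ for every $\Sigma$. The $\bar x_i$ are algebraically independent over $\cZ$, since $K_0(\cC_\zeta)$ has transcendence degree $n+k-1$. Thus the $\overline\Sigma$ are precisely the seeds obtained from $\overline\Sigma_0$ by mutations. The square of a cluster monomial is again a cluster monomial, so we have proved (c) and all of (b) except primality.

The product $\bar x_i\bar x_i'$ is a Laurent polynomial in the $z_s$ and the other cluster variables, with positive coefficients whose sum is at least 2. So $\bar x_i$ is not invertible in $\cL(\mu_i\overline\Sigma)$, and a monomial of $\overline\Sigma$ lying in $K_0(\cC_\zeta)$ has no negative exponent. Every factor of $\bar x_j$ in $K_0(\cC_\zeta)$ is such a monomial up to sign. Hence $\bar x_j$ is irreducible, which completes (b).

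Finally, $K_0(\cC_\zeta)$ is factorial. The primes $\bar x_j$ and $\bar x_j'$ are not associate, because their product does not involve $\bar x_j$. So the $\bar x_j$-adic valuation is nonnegative on $\cL(\mu_j\overline\Sigma)$. It follows that $\cL(\overline\Sigma)\cap\bigcap_j\cL(\mu_j\overline\Sigma)\subseteq K_0(\cC_\zeta)$, which completes (a).\hfill\qedsymbol

\begin{ex}
Let $k=3$ and set $f_a=1$. Normalize $D_b=1$ and write $[a,b,c]=\det(w_a,w_b,w_c)$. Then $x_r=[-r-2,-r-1,0]$ for $0\le r\le l-1$, and $x_r=[-r-2,-l,0]$ for $l-1\le r\le2l-2$. Mutate successively at $r=l-1,\dots,2l-3$. By \eqref{e:muty}, the exchange relations are
$$x_rx_r'=x_{r-l+1}x_{l-2}+x_{r+1}x_{r-1}',\qquad\text{with }x_{l-2}'\text{ read as }1.$$
These are Pl\"ucker relations, with solution $x_r'=[-r-3,-l,1-l]$. The resulting cluster consists of Kirillov--Reshetikhin modules of highest weights $\omega_1,\dots,(l-2)\omega_1$ and $\omega_2,\dots,(l-1)\omega_2$, together with an evaluation module of highest weight $(l-1)(\omega_1+\omega_2)$. This is the kind of cluster in terms of which the conjecture for $\mathfrak{sl}_3$ was first stated \cite{gl}.
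\end{ex}

\begin{rem}
Part (a) of Theorem \ref{t:main} concerns the upper cluster algebra. We do not claim that the cluster variables generate $K_0(\cC_\zeta)$ over $\cZ$, nor that every real module corresponds to a cluster monomial.
\end{rem}

\end{document}
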